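\documentclass[12pt]{article}

\usepackage{amssymb}

\title{\vspace{-1cm}A short induction for embedding hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
  Every tree with $t$ edges appears in every graph of chromatic number
  greater than $t$.  Answering a question of Bohman, Frieze, and
  Mubayi, Loh showed that the same holds for hypertrees in $r$-uniform
  hypergraphs.  His proof uses a recoloring algorithm, and a later
  proof of Gy\'arf\'as and Lehel embeds the hypertree along the classes
  of a greedy coloring.  In this note, we obtain the theorem by a
  one-paragraph induction, which deletes a leaf edge from the hypertree
  and a maximal independent set from the host.
\end{abstract}

\section{Introduction}

Fix $r \geq 2$.  By an \emph{$r$-graph}\/ we mean a finite hypergraph
whose edges each have $r$ vertices.  A set of vertices is
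\emph{independent}\/ if it contains no edge, and the \emph{chromatic
number}\/ $\chi$ is the least number of independent sets that cover the
vertices.  A \emph{cycle}\/ consists of $k \geq 2$ distinct vertices
$v_1, \ldots, v_k$ and distinct edges $e_1, \ldots, e_k$ with $v_i,
v_{i+1} \in e_i$ for each $i$, indices being read modulo $k$.  In
particular, two edges with two common vertices form a cycle.  An
\emph{$r$-tree}, or $r$-uniform hypertree, is a connected $r$-graph
without cycles.

In a graph with $\chi > t$, one finds any $t$-edge tree by passing to a
subgraph of minimum degree at least $t$.  For $r \geq 3$, large degrees
do not suffice: the $r$-graph of all $r$-sets through a fixed vertex
does not even have two disjoint edges.  Bohman, Frieze, and Mubayi
\cite{BFM} showed that $\chi > 2rt$ nevertheless forces every $t$-edge
$r$-tree, and asked whether $r$ could be removed from the bound.  Loh
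\cite{Loh} found the exact answer.

\begin{theorem}[Loh]
  \label{thm:main}
  Let $T$ be an $r$-tree with $t \geq 1$ edges, and let $H$ be an
  $r$-graph with $\chi(H) > t$.  Then $H$ contains a copy of $T$.
\end{theorem}

The bound cannot be lowered, since the complete $r$-graph on $(r-1)t$
vertices has $\chi = t$ and has one vertex fewer than $T$.

Loh's proof repairs a coloring of a $T$-free $r$-graph by repeatedly
recoloring a vertex in a maximal colored copy of a subtree.  The
simplest earlier proof that we know of, and the closest to ours, is due
to Gy\'arf\'as and Lehel \cite{GL}, who extended an observation of
Pluh\'ar \cite{P} from paths to trees.\footnote{We have not consulted
the texts of \cite{GL} and \cite{GST}.  The result of \cite{GL} is
quoted from \cite{CGS}, and the two proofs are described from memory.}
They color $H$ greedily, so that a vertex of color $j$ forms an edge
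with $r-1$ vertices of color $i$ for every $i < j$.  They then order the
edges of $T$, assign decreasing colors to them, and build a copy of $T$
whose vertices have the prescribed colors.

We show that this apparatus can be replaced by a single maximal
independent set.  The proof below has no coloring algorithm and no
ordering or labeling of $H$ or $T$.  It also keeps no record of where
the vertices of a partial copy lie, because the induction hypothesis is
just the theorem itself.  The idea of extending a tree into an
independent set that cannot be enlarged is already present in the greedy
proof, and an induction that removes a leaf together with an independent
set was used for graphs by Gy\'arf\'as, Szemer\'edi, and Tuza
\cite{GST}.  Our contribution is only the simpler argument that results
from combining the two.

\section{Proof}

Write $H - S$ for the $r$-graph obtained by deleting the vertices of $S$
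and all edges that meet $S$.  The whole idea is visible when $t = 2$.
Let $S$ be an independent set, maximal under inclusion.  If $\chi(H) >
2$, then $H - S$ has an edge.  Adding any one vertex of that edge to $S$
creates a second edge, and the two edges share exactly that vertex.

For general $t$, all we need to know about an $r$-tree $T$ with at least
two edges is the familiar fact that it has a leaf edge.  That is, $T =
T' + e$, where $T'$ is an $r$-tree and the edge $e$ has exactly one
vertex in $T'$.  (Take a maximal subtree $T' \neq T$.  By connectivity,
some edge $e$ not in $T'$ meets $T'$.  It does so only once, as it would
otherwise close a cycle with a path in $T'$, and $T' + e = T$ by
maximality.)

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:main}.}\, We use induction
on $t$.  For $t = 1$, the condition $\chi(H) > 1$ says that $H$ has an
edge.  For $t \geq 2$, write $T = T' + e$ as above, and let $S$ be a
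maximal independent set of $H$.  Since $S$ needs only one color,
$\chi(H - S) > t-1$, so $H - S$ contains a copy of $T'$.  Let $v$ be the
vertex of this copy at which $e$ is to be attached.  As $S$ is a maximal
independent set and $v \notin S$, some edge of $H$ consists of $v$ and
$r-1$ vertices of $S$.  This edge meets the copy of $T'$ only at $v$,
and so completes a copy of $T$.  \hfill $\Box$

\section{Concluding remarks}

\begin{itemize}
\item Gy\'arf\'as and Lehel proved somewhat more than Theorem
  \ref{thm:main}: $H$ contains $T$ as soon as some greedy coloring of
  $H$ uses more than $t$ colors.  (A greedy coloring visits the vertices
  in some order, and gives each the least color that creates no
  monochromatic edge.)  Our induction yields this as well.  Take $S$ to
  be the first color class.  It is a maximal independent set, and the
  other classes form a greedy coloring of $H - S$ with more than $t-1$
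  colors.  Conversely, unrolling our induction produces the classes of a
  greedy coloring.  So the two proofs find the same kind of copy of $T$,
  but the induction does not have to describe it.

\item Each edge of $T$ is handled by its own independent set, so
  different edges may be sought in different hosts.  Let $T$ be a
  hypertree with edges $e_1, \ldots, e_t$ of arbitrary sizes $r_1,
  \ldots, r_t \geq 2$, and let $H_i$ be an $r_i$-graph on a common
  vertex set $V$, for $1 \leq i \leq t$.  Suppose that there is no
  \emph{cooperative coloring}\/ (see \cite{AHHS}), meaning that $V$
  cannot be covered by sets $S_1, \ldots, S_t$ with $S_i$ independent in
  $H_i$.  Then $T$ has a copy on $V$ in which each $e_i$ is an edge of
  $H_i$.

  Indeed, the case $t = 1$ is immediate.  For $t \geq 2$, let $e_j$ be a
  leaf edge, and let $S$ be a maximal independent set of $H_j$.  The
  hypergraphs $H_i - S$ with $i \neq j$ have no cooperative coloring, so
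  by induction they supply the rest of the tree, and $e_j$ is attached
  as before.  For paths, compare Cherkashin \cite[Proposition 2]{C}.
\end{itemize}

\end{document}
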